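\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{result}[thm]{Result (Physics)}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\co{\mathcal O}
\def\T{\mathcal T}
\DeclareMathOperator{\ord}{ord}

\title{Elliptic threefolds over $\P^2$ with maximal gauge rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest rank of the gauge algebra of an F-theory model over $\P^2$ is $25$. Equivalently, the largest Picard number of a smooth Calabi-Yau threefold with an equidimensional elliptic fibration over $\P^2$ is $27$. The upper bound holds for every Weierstrass model without $(4,6)$ points, with no genericity assumption. We attain it with an explicit rigid Calabi-Yau threefold, built from three conics, whose gauge algebra is $\mathfrak{su}(24)\oplus\mathfrak u(1)^{2}$.
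\end{abstract}

\maketitle

\section{Introduction}

The sections and the fibral divisors of an elliptic Calabi-Yau threefold together give the Cartan subalgebra of the gauge algebra in F-theory. Bounds on their number are therefore bounds on the massless spectrum of a theory of quantum gravity. This motivates the search of Grassi and Weigand \cite{GW} for threefolds of high Mordell-Weil rank. They reach rank $10$, and Burek \cite{Burek} reaches $12$.

The base $\P^2$, which gives the theories without tensor multiplets, has a special place in this problem: it has no ruling, so the theory of K3 surfaces does not apply. Lee and Weigand \cite{LW} bound the number of abelian factors by $32$ using BPS strings. Grassi, Miranda, Paranjape, Srinivas and Weigand \cite{GMPSW} prove the bound $28$ by restricting to a line; see also the review \cite{Lee}. Their argument bounds the total rank of the gauge algebra, abelian and non-abelian, by $28$ as well. The standard example of large total rank is the $\mathfrak{su}(24)$ model, of rank $23$ \cite{KPT,MT}. We determine the exact maximum of the total rank.

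We work over $\C$. Let $W\to\P^2$ be a Weierstrass model
\[
y^2=x^3+fx+g,\qquad \deg f=12,\quad \deg g=18,\quad \Delta=4f^3+27g^2\neq0.
\]
We call $W$ \emph{minimal} if there is no point $p$ with $\ord_pf\ge4$ and $\ord_pg\ge6$. This is the usual condition for F-theory on $W$ to be a supergravity theory without tensor multiplets or superconformal sectors. For an irreducible curve $D\subset\P^2$, let $m_D+1$ be the number of irreducible components of the fiber of the minimal regular model over the generic point of $D$. Let $r$ be the Mordell-Weil rank. The \emph{gauge rank} is
\[
R=r+\sum_Dm_D .
\]

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item Every minimal Weierstrass model over $\P^2$ has $R\le25$.
\item Let $u_1,u_2,u_3,z$, with $u_1+u_2+u_3=0$, be coordinates on $\P^2$. With indices taken mod $3$, put
\[
Q_i=u_i^2+2(u_{i-1}-u_{i+1})z-19z^2,\qquad G=Q_1Q_2Q_3 .
\]
The model
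\begin{equation}\label{model}
y^2=x^3+(G-8z^6)\,x^2+16z^{12}\,x
\end{equation}
is minimal and has $r=2$ and $R=25$. It has a smooth projective crepant resolution $X$, equidimensional over $\P^2$, with $h^{1,1}(X)=27$ and $h^{2,1}(X)=0$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{picard}
The maximum of $h^{1,1}$ among smooth projective Calabi-Yau threefolds with an equidimensional elliptic fibration over $\P^2$, with a rational section, is $27$.
\end{corollary}

In particular the value $24$, quoted in \cite{GW} as the bound from physics on the Mordell-Weil rank over $\P^2$, does not bound the total rank. Minimality is needed in (1): if $g=0$ and $f$ is the cube of a product of four general linear forms, then $R=28$. We do not determine the maximum of $r$ alone.

In Section \ref{construction} we show that \eqref{model} has $r\ge2$ ({\it Proposition \ref{count}}). It belongs to the $\mathfrak{su}(24)$ family of \cite{MT}, and its sections are forced by a large number of nodes. The use of polynomials with few critical values to produce nodes goes back to Chmutov \cite{Chmutov} and Hirzebruch \cite{Hirzebruch}.

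In Section \ref{line} we apply the infinitesimal Noether-Lefschetz method \cite{CGGH}, used for elliptic surfaces by Cox \cite{Cox}, to the surface over a moving line. It proves (1) unless $j$ is a first integral of a quadratic vector field ({\it Corollary \ref{reduction}}). In the remaining case, $R\ge26$ would force a non-abelian algebra of rank at least $25$ supported on lines ({\it Proposition \ref{rankone}}). Section \ref{lines} excludes this by a local monodromy argument ({\it Proposition \ref{twelve}}). In Section \ref{extremal} we complete the proof of (2) and describe the spectrum.

\section{The three-conic construction}\label{construction}

In this section $W$ is the model \eqref{model}. Put $b=G-8z^6$, $a=u_1u_2u_3$ and $L=\{z=0\}$, so that $b|_L=a^2$. At the point $u_i=z=0$ the conic $Q_i$ is smooth and the other two conics do not vanish. Hence every sextic $G=tz^6$, $t\in\C$, is smooth at its three points on $L$.

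Up to constants,
\[
f=16z^{12}-b^2/3,\qquad \Delta=z^{24}\,G\,(G-16z^6).
\]
The only common zeros of $f$ and $g$ are the three points $a=z=0$, where $f$ has order $2$. So $W$ is minimal. The fiber along $L$ is of split Type $I_{24}$.

\begin{lemma}\label{nodes}
The sextics $G=0$ and $G=16z^6$ have $12$ and $9$ nodes respectively, and no other singularities. These $21$ nodes are real points of the plane $z=1$, different from the origin.
\end{lemma}

\begin{proof}
Set $z=1$. The polynomial $G$ is invariant under cyclic permutation of the $u_i$. The conics $Q_1$ and $Q_2$ meet at
\[
(1,-5,4),\qquad(5,-1,-4),\qquad (t,-t,0)\ \text{ with }\ t^2+2t=19,
\]
and $Q_3$ vanishes at none of these points. This gives $12$ critical points with $G=0$.

A point with $G\ne0$ is critical if and only if the three numbers
\[
\frac12\frac{\partial\log G}{\partial u_i}=\frac{u_i}{Q_i}+\frac1{Q_{i+1}}-\frac1{Q_{i-1}}
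\]
are equal. We find:
\[
\begin{array}{c|c|c}
(u_1,u_2,u_3)&(Q_1,Q_2,Q_3)&\text{common value}\\\hline
(-5,5,0)&(-4,-4,1)&0\\
\pm\sqrt5\,(2,-1,-1)&(1,\,-14\pm6\sqrt5,\,-14\mp6\sqrt5)&\pm5\sqrt5/4
\end{array}
\]
The orbits of these points give $9$ critical points with $G=16$. The origin is critical by symmetry, with $G=-19^3$.

The critical points are isolated, because a multiple component of $G=tz^6$ would give a singular point on $L$. The two partial derivatives of $G$ are quintics which pass through the three points $a=z=0$. By B\'ezout's theorem there are at most $22$ critical points, counted with multiplicity. We have found $22$ distinct ones, so all are nondegenerate and there are no others.
\end{proof}

Away from $L$ the fibers of $W$ are smooth or nodal cubics. The singularities of $W$ there are $21$ ordinary double points, lying over the nodes of Lemma \ref{nodes}. The next lemma is proved in Appendix \ref{app}.

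\begin{lemma}\label{partial}
There is a projective crepant birational morphism $Y\to W$, which is an isomorphism away from $L$, such that:
\begin{enumerate}
\item $Y\to\P^2$ is equidimensional, and $Y\to W$ has $23$ exceptional divisors.
\item The fiber over $p\in L$ has Euler number $24$ if $a(p)\ne0$, and $14$ if $a(p)=0$.
\item The singularities of $Y$ over $L$ are $36$ ordinary double points. Each of them is a smooth point of an exceptional divisor.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{count}
Let $\tilde Y$ be the blow up of the $57$ double points of $Y$. Then $r=2+h^{2,1}(\tilde Y)$. In particular $R\ge25$.
\end{proposition}

\begin{proof}
A sextic with $m$ nodes has Euler number $m-18$. So the affine parts of the two sextics of Lemma \ref{nodes} have Euler numbers $-9$ and $-12$. Summing over fibers,
\[
\chi_{top}(Y)=24\,(2-3)+3\cdot14-9-12=-3,\qquad \chi_{top}(\tilde Y)=-3+3\cdot57=168 .
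\]
The singularities of $W$ are canonical, hence rational. So $\tilde Y$ has $h^{1,0}=h^{2,0}=0$ and $h^{3,0}=1$, and therefore $\rho(\tilde Y)=84+h^{2,1}(\tilde Y)$.

The Picard group of the generic fiber has rank $1+r$. The vertical divisors, modulo the divisors of functions on $\P^2$, form a group of rank $1+23+57$. Thus $\rho(\tilde Y)=82+r$.
\end{proof}

\section{The geometry over a general line}\label{line}

In this section and the next, $W$ is any minimal Weierstrass model over $\P^2$. For the standard facts on elliptic surfaces we refer to \cite{SS}.

\subsection{Hodge classes and vector fields}

Over the complement of a finite subset of $\P^2$, the model $W$ has a crepant resolution $X^\circ$, with projection $\pi$. Let $\ell$ be a very general line and $S=\pi^{-1}(\ell)$. Then $S$ is a smooth relatively minimal elliptic surface with $h^{1,1}(S)=30$. Its canonical bundle $K_S$ and its normal bundle $N_S$ are both $\pi^*\co_\ell(1)$. The Mordell-Weil group of $W$ is countable, so it injects into that of $S$.

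\begin{definition}
Put $\epsilon=0$ for a smooth fiber, $\epsilon=1$ for a fiber of Type $I_n$ with $n\geq1$, and $\epsilon=2$ otherwise. The \emph{conductor} is $\sum\epsilon(D)D$, and $N$ is its degree. A \emph{gauge curve} is a component of $\Delta$ whose Kodaira fiber is reducible.
\end{definition}

A Kodaira fiber has $\ord\Delta-\epsilon+1$ components. So $S$ has $36-N$ fiber components which miss the zero section, and
\[
\iota:=36-N-\sum_Dm_D\ \ge0 .
\]
Equality holds exactly when every gauge curve is a line and is \emph{split}, meaning that monodromy along it does not permute the fiber components.

Let $\Lambda\subset H^{1,1}(S)$ be spanned by the fiber components and the restrictions of the sections of $W$. By the Shioda-Tate formula, $\dim\Lambda=2+r+36-N$. If $c$ is the codimension of $\Lambda$, then
\begin{equation}\label{basic}
c=N-8-r,\qquad R=28-c-\iota .
\end{equation}

\begin{definition}
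Let $\T\subset T_{\P^2}$ be the sheaf of vector fields $v$ which are tangent to all components of $\Delta$ and satisfy $v(j)=0$.
\end{definition}

The sheaf $\T$ is reflexive, hence locally free. Its rank is $1$ if $j$ is nonconstant, and $2$ otherwise.

\begin{proposition}\label{NL}
We have $c\ge3-h^0(\T(1)|_\ell)$. If $j\equiv0$ or $j\equiv1728$, then $c\ge2\,(3-h^0(\T(1)|_\ell))$.
\end{proposition}

\begin{proof}
The space $\Lambda$ is spanned by classes of line bundles which extend to an analytic neighborhood of $S$. For the fiber components this holds because, near $\ell$, the discriminant is a union of disjoint discs. So $\Lambda$ lies in the image of $H^1(\Omega^1_{X^\circ}|_S)$, and it is killed by the connecting map $H^1(\Omega_S^1)\to H^2(N_S^{-1})$ of the conormal sequence.

The Serre dual of this map is
\[
\partial:H^0(N_S\otimes K_S)=H^0(\co_\ell(2))\longrightarrow H^1(T_S\otimes K_S)=H^{1,1}(S).
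\]
Its image $V$ is thus orthogonal to $\Lambda$, and $c\ge\dim V=3-\dim\ker\partial$.

An element of $\ker\partial$ is the normal component of a section of $T_{X^\circ}|_S\otimes K_S$. This section projects to a section $v$ of $T_{\P^2}(1)|_\ell$ with the same normal component. At a general $p\in\ell$ the vector $v(p)$ lifts holomorphically along the whole fiber. So its Kodaira-Spencer class vanishes, that is, $dj(v)=0$.

Now let $p\in\ell$ lie on a component $D$ of $\Delta$. The critical locus of $\pi$ dominates $D$, and $p$ is general in $D$. By generic smoothness there is a critical point over $p$ at which the image of $d\pi$ is $T_pD$. Hence $v(p)\in T_pD$. So $v$ is a section of $\T(1)|_\ell$, which proves the first inequality.

If $j\equiv0$ or $1728$, complex multiplication acts on $X^\circ$ over the base. It acts on $H^0(N_S\otimes K_S)$, and so on $V$, by a non-real scalar. Thus $V\cap\bar V=0$. Since $\Lambda$ is real, $\bar V$ is orthogonal to $\Lambda$ as well.
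\end{proof}

\begin{lemma}\label{nofield}
$H^0(\P^2,\T)=0$.
\end{lemma}

\begin{proof}
Otherwise the group of projective transformations which preserve $j$ and each component of $\Delta$ contains $\mathbb G_m$ or $\mathbb G_a$. Lift this subgroup to $GL_3$. It multiplies $\Delta$, $f^3$ and $g^2$ by the same character.

For $\mathbb G_m$, diagonalize the action. Divide the exponent vector of each monomial of $f$ or $g$ by its degree. The resulting points lie on one segment in the standard triangle. Each endpoint has at most one coordinate larger than $2/3$, so some coordinate is at most $2/3$ on the whole segment. At the corresponding coordinate point, $\ord f\ge4$ and $\ord g\ge6$.

For $\mathbb G_a$, the ring of invariants is $\C[x_0,x_1]$ or $\C[x_0,\,x_1^2-2x_0x_2]$ in suitable coordinates. So $\ord f\ge6$ and $\ord g\ge9$ at $[0,0,1]$. Both cases contradict minimality.
\end{proof}

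\begin{corollary}\label{reduction}
If $R\ge26$, then $j$ is nonconstant, $\T\simeq\co(-1)$, $c=2$ and $\iota=0$.
\end{corollary}

\begin{proof}
By \eqref{basic}, $c+\iota\le2$. If $j$ is nonconstant, then $\T\simeq\co(-\tau)$ with $\tau\ge1$ by Lemma \ref{nofield}, and Proposition \ref{NL} gives the statement.

Suppose that $j$ is constant. Then minimality means that $\ord_p\Delta\le11$ for all $p$, and the components of $\Delta$ have multiplicities in $\{2,3,4,6,8,9,10\}$. If $j\ne0,1728$, then $\Delta$ is six times a smooth sextic and $\iota\ge20$. So $j=0$ or $1728$. Let $n$ be the degree of the reduced discriminant.

If $n\le5$, some component $D$ has multiplicity at least $8$. The other components meet $D$, so they have multiplicity at most $3$. Since $36>10+4\cdot3$, the curve $D$ is not a line. Hence $\iota\ge6$, a contradiction.

If $n\ge6$, write $\T|_\ell=\co(a_1)\oplus\co(a_2)$ with $a_1\ge a_2$ and $a_1+a_2=3-n\le-3$. By the Grauert-M\"ulich theorem \cite[II.2.1.4]{OSS}, $a_1-a_2\ge2$ implies $H^0(\T(-a_1))\ne0$. So Lemma \ref{nofield} forces $a_1\le-1$, and $a_2\le-2$. Proposition \ref{NL} gives $c\ge4$, again a contradiction.
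\end{proof}

\subsection{Differentiating sections}

Assume that $j$ is nonconstant. For a local section $v$ of $\T$ we have $v(\Delta)=12\kappa\Delta$ with $\kappa$ regular. Since $v(j)=0$, also $v(f)=4\kappa f$ and $v(g)=6\kappa g$. So $v$ lifts to the regular vector field
\[
\tilde v=v+2\kappa x\,\partial_x+3\kappa y\,\partial_y
\]
on $W$.

Call a rational section $P$ \emph{narrow} if, outside finitely many points of $\P^2$, it passes through smooth points of the fibers. The narrow sections form a subgroup of finite index. For such a $P$, the difference $\tilde v|_P-dP(v)$ is a section of $P^*T_{W/\P^2}\simeq\co(-3)$, and it extends over the finite set. So each $v\in H^0(\T(m))$ gives an element
\begin{equation}\label{mu}
\mu_v(P)\in H^0(\P^2,\co(m-3)).
\end{equation}
This is the first order form which Manin's map \cite{Manin} takes along curves of constant $j$. If $P\neq0$ and $\mu_v(P)=0$, then $v$ kills the rational function $x(P)f/g$.

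We also need a local count. Consider an elliptic surface over $\P^1$ with nonconstant $j$, with $\chi(\co)=d$ and with conductor of degree $N_0$. Using a local minimal equation, put
\[
\theta=\frac{2f\,dg-3g\,df}{\Delta},\qquad \beta(t)=\ord_t\theta+\epsilon(t).
\]

\begin{lemma}\label{beta}\leavevmode
\begin{enumerate}
\item We have $\beta\ge0$ and $\sum_t\beta(t)=N_0-2d-2$. This sum is an upper bound for the Mordell-Weil rank.
\item Let $t'$ lie over $t$ in a base change, with ramification index $e$. If the fiber at $t$ is smooth, then $\beta(t')=e\beta(t)+e-1$. Whenever $\beta(t)\ge1$, we have $\beta(t')\ge e(\beta(t)-1)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\theta$ is regular at smooth fibers. Up to constants it equals both $(f/g)\,dj/j$ and $(g/f^2)\,dj/(j-1728)$. So it has a simple pole at a fiber of Type $I_n$, where $\beta=0$. A pole of order at least $3$ would force $\ord f\ge4$ and $\ord g\ge6$. Thus $\beta\geq0$.

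Globally $\theta$ is a rational section of $\Omega^1_{\P^1}(-2d)$, which gives the sum. By the Shioda-Tate formula the rank is at most $10d-2-(12d-N_0)$.

Suppose that after base change we divide $f$ and $g$ by the powers $4k$ and $6k$ of a parameter to make the equation minimal. Then
\[
\ord_{t'}\theta+1=e(\ord_t\theta+1)+2k.
\]
If the fiber at $t$ is smooth, $k=0$. If it is additive, $2k+\epsilon(t')\ge2$. This proves (2).
\end{proof}

\begin{proposition}\label{rankone}
If $R\ge26$, then $r\le1$ and $N\le11$.
\end{proposition}

\begin{proof}
By Corollary \ref{reduction} and \eqref{basic}, $N=10+r$. Assume $r\ge1$, and let $v$ generate $H^0(\T(1))$. The functions killed by $v$ form a field $K_0\ni j$ of transcendence degree one, algebraically closed in $K=\C(\P^2)$. By L\"uroth's theorem $K_0=\C(\varphi)$, where $\varphi$ is a pencil of curves of some degree $\gamma$.

Put $h=g/f$, $\xi=x/h$ and $J=f^3/g^2\in K_0$. The generic fiber is
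\[
y^2=h^3(\xi^3+J\xi+J).
\]
By \eqref{mu}, $\mu_v=0$, so $\xi(P)\in K_0$ for every nonzero narrow $P$. Taking one $P$ of infinite order shows that $h$ lies in $K_0$ up to a square. So the generic fiber is the base change of a curve $E_0$ over $K_0$. All narrow sections are defined over $K_0$, because $K_0$ is algebraically closed in $K$. Thus $E_0$ has rank $r$.

If $\gamma=1$, then $f$ and $g$ are forms in two variables, contradicting minimality. So $\gamma\ge2$.

All components of $\Delta$ now lie in members of the pencil. Hence $\T\simeq\co(-1)$ is the full tangent sheaf of the foliation defined by $\varphi$. Its tangency divisor with $\ell$, the zero divisor of $\T|_\ell\to N_\ell=\co_\ell(1)$, has degree $2$. As $\ell$ is general, this divisor avoids any given finite set of members of the pencil. So $\varphi|_\ell$ has ramification of total degree $2$ over points where $E_0$ is smooth and $\beta=0$.

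The surface $S$ is the base change of $E_0$ by $\varphi|_\ell$. By Lemma \ref{beta}, the sum of $\beta$ over $\ell$ is $N-8=r+2$, and the ramification just found contributes $2$. If $Z=\{t:\beta(t)\ge1\}$ for $E_0$, we get
\[
\sum_{t\in Z}\ \sum_{t'\mapsto t}\beta(t')\ \le\ r\ \le\ \sum_{t\in Z}\beta(t).
\]
By Lemma \ref{beta}(2), each $t\in Z$ has a single preimage in $\ell$. Its ramification index is $\gamma\ge2$, so $\beta(t)=1$.

The member of the pencil over $t\in Z$ is therefore $\gamma$ times a line. Two such members would make a generator of $K_0$ a $\gamma$-th power in $K$, which is impossible. Hence $r\le|Z|\le1$.
\end{proof}

\section{Gauge algebras supported on lines}\label{lines}

\subsection{Local monodromy}

Let $f(s,z)$, $g(s,z)$ be polynomials defining a minimal Weierstrass equation, with fibers of Type $I_n$, $n\ge1$, along $z=0$. Choose the coordinate $s$ so that $s=0$ is a general line through the origin.

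For $w>0$ let $v_w(F)$ be the minimum of $i+kw$ over the monomials $s^iz^k$ of a polynomial $F$. Put
\[
\lambda(w)=\min\{v_w(f)/4,\ v_w(g)/6\},\qquad d(w)=\lambda'(w).
\]
The function $\lambda$ is concave and piecewise linear. For $w<1$ its slope is $\min\{\ord_0f/4,\ \ord_0g/6\}$. So $0\le d(w)\le5/6$ everywhere.

Let $\nu(w)$ be the number of singular fibers, counted with weight $\epsilon$, in the disc $|z|<s^w$, for small real $s>0$. We disregard the finitely many $w$ at which one of these functions breaks.

\begin{lemma}\label{disc}
Suppose that $d=d(w)>0$. Then:
\begin{enumerate}
\item $\nu(w)\ge2$.
\item If $n\ge5$, then $\nu(w)\ge3$.
\item If $d\ne1/2$, then $n+\nu(w)-1\le12d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=s^w\zeta$. As $s\to0$, uniformly for $|\zeta|\le1$,
\[
(s^{-4\lambda(w)}f,\ s^{-6\lambda(w)}g)\longrightarrow(f_0\,\zeta^{4d},\ g_0\,\zeta^{6d}),\qquad (f_0,g_0)\ne(0,0).
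\]
If $f_0$ and $g_0$ are both nonzero, then $4d$ and $6d$ are integers, so $d=1/2$.

Let $M$ be the monodromy along $|\zeta|=1$. If $y^2=x^3+f_0x+g_0$ is smooth, $M$ has eigenvalues $e^{\pm2\pi id}$. If it is nodal, the family on the circle is the quadratic twist by $\zeta$ of a family close to a fixed nodal cubic, so $-M$ is unipotent. In both cases $-2\le\operatorname{tr}M<2$.

If $\nu(w)=1$, the only singular fiber in the disc is the $I_n$ fiber, and $\operatorname{tr}M=2$. This proves (1).

If $\nu(w)=2$, there is one more singular fiber, of some Type $I_m$. Then $\operatorname{tr}M=2-nmq^2$, where $q$ is the intersection number of the two vanishing cycles. So $1\le nmq^2\le4$, which proves (2).

If $d\ne1/2$, exactly one of $f_0,g_0$ is nonzero. By Rouch\'e's theorem $\Delta$ has $12d$ zeros in the disc. Since $\ord\Delta\ge\epsilon$ at each fiber, (3) follows.
\end{proof}

\subsection{The conductor}

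Assume $\iota=0$, so that all gauge curves are split lines. Let $k$ be the sum of $\epsilon(D)$ over these lines.

\begin{lemma}\label{mult}
If there is a gauge line of Type $I_n$, then
\[
N-k\ \ge\
\begin{cases}
18/5&\text{if } n\ge3,\\
36/5&\text{if } n\ge5,\\
12&\text{if } n\ge9.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $D$ be this line. As it is split and $n\geq 3$, we have $f|_D=-3\alpha^4$ and $g|_D=2\alpha^6$ for a nonzero binary cubic $\alpha$. Apply the local construction at a point $p\in D$. Then
\[
\int_0^\infty d(w)\,dw=\ord_p\alpha .
\]
Let $C$ be the conductor with all gauge lines removed. It has degree $N-k$. Let $\nu_C(w)$ count the points of $C$ in the disc $|z|<s^w$, with multiplicity. This is the slope of $v_w$ on an equation of $C$. So it is nonincreasing, and
\[
\int_0^\infty\nu_C(w)\,dw=(C\cdot D)_p .
\]
For $w>1$ the disc misses the other gauge lines, so $\nu_C(w)=\nu(w)-1$.

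Suppose that $d(w)>0$ for $w<1$. Then $\ord_p\alpha\ge1>\lambda(1)$, so $d(w)>0$ also for $w$ slightly larger than $1$. Lemma \ref{disc} and monotonicity now show that, wherever $d(w)>0$, we have $\nu_C(w)\ge1$, and $\nu_C(w)\ge2$ if $n\ge5$.

We always have $d(w)\le5/6$. If $n\ge9$, Lemma \ref{disc} gives $d(w)\le1/2$. In the three cases, $\nu_C$ is therefore at least $\frac65d$, $\frac{12}5d$ and $4d$. Integrate, sum over $p$, and use $\deg\alpha=3$.
\end{proof}

\begin{lemma}\label{add}
An additive gauge line has $m_D\le7$. At most one additive gauge line has $m_D>2$.
\end{lemma}

\begin{proof}
Let the line be $z=0$. For Type $II^*$, a zero of $g/z^5$ on the line would violate minimality.

For Type $I_n^*$ with $n\ge1$, the pair $(f/z^2,g/z^3)$ has Type $I_n$ along the line. On the line it restricts to $(-3h^2,2h^3)$ with $\deg h=5$. At a zero of $h$, minimality of $(f,g)$ shows that the new pair has $0<d(w)\le1/3$ for $w<1$. Lemma \ref{disc} gives $n+1\le4$, so $m_D\le7$. The other additive types also have $m_D\le7$.

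Finally, if $m_D>2$ then $(f,g)$ vanishes to order at least $(2,3)$ along $D$. The intersection point of two such lines would violate minimality.
\end{proof}

\begin{proposition}\label{twelve}
If $\iota=0$, then $N\ge12$.
\end{proposition}

\begin{proof}
Suppose $N\le11$, so that $\sum m_D=36-N\ge25$. By Lemma \ref{mult} there is no line of Type $I_n$ with $n\ge9$. With Lemma \ref{add} we get $m_D\le7$ for all $D$, so $k\ge4$. Since $4+36/5>11$, there is no line of Type $I_n$ with $n\ge5$.

It follows that $m_D\le\frac72\epsilon(D)$ for all $D$. If there is a line of Type $I_3$ or $I_4$, then $k\le7$ by Lemma \ref{mult}, and $\sum m_D\le49/2$. Otherwise $m_D\le\epsilon(D)$ for all lines but one, and $\sum m_D\le k+5\le16$. Both contradict $\sum m_D\geq25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $R\ge26$, then $\iota=0$ by Corollary \ref{reduction}, and $N\le11$ by Proposition \ref{rankone}. This contradicts Proposition \ref{twelve}.
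\end{proof}

\section{F-theory on the extremal threefold}\label{extremal}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $W$ be the model \eqref{model}, so that $R=23+r$. Part (1) and Proposition \ref{count} give $r=2$ and $h^{2,1}(\tilde Y)=0$.

We claim that for each of the $57$ double points of $Y$, some Weil divisor on $Y$ is not Cartier at that point. Over $L$ this follows from Lemma \ref{partial}(3). Suppose that it fails at the double point over a node $p$ of Lemma \ref{nodes}.

For each section $P$, the closure of $P$ minus the zero section is then Cartier near the fiber over $p$, and has degree $0$ on the fibers. The relative $\operatorname{Pic}^0$ of a Weierstrass model is its smooth locus over the base. So $P$ is regular at $p$ and passes through a smooth point of the fiber.

Let $v$ be the Hamiltonian vector field of $G$ on the plane $z=1$. Its coefficients have degree $5$, so it extends to a section of $\T(4)$. It has $\kappa=0$ on the affine plane and vanishes at $p$. By \eqref{mu}, $\mu_v(P)$ is a linear form for each narrow $P$, and it vanishes at $p$.

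The cyclic permutation of the $u_i$ preserves $W$ and $v$. So all these linear forms vanish on the orbit of $p$. This orbit consists of three non-collinear points, since $p$ is real and is not the origin. Hence $\mu_v=0$, and the coordinates of all narrow sections are killed by $v$.

The general sextic $G=tz^6$ is smooth, hence irreducible, so the functions killed by $v$ form the field $\C(G)$. But $y^2=x^3+(t-8)x^2+16x$ is a rational elliptic surface with fibers $I_1,I_1,I_4^*$, and has rank $0$. This contradicts $r=2$ and proves the claim.

The analytic local class group of an ordinary double point is $\mathbb Z$. So a general integral combination of the divisors in the claim is non-Cartier at all $57$ points. Blowing up its divisorial sheaf gives a projective small resolution $X\to Y$. It is crepant over $W$ and equidimensional over $\P^2$. It has $h^{1,1}(X)=R+2=27$ and $\chi_{top}(X)=-3+57=54$. Hence $h^{2,1}(X)=0$.
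\end{proof}

\begin{proof}[Proof of Corollary \ref{picard}]
Let $X'$ be such a threefold. By the canonical bundle formula, its Weierstrass model, taken minimal along all curves, has $\deg f=12$ and $\deg g=18$.

Suppose that $\ord_pf\ge4$ and $\ord_pg\ge6$ at a point $p$. Blow up $p$, and make the equation minimal along the exceptional curve by dividing by the powers $4k$ and $6k$ of a parameter, where $k\geq 1$. The holomorphic $3$-form has order $1-k\le0$ along the resulting divisor over $p$. Since $X'$ is smooth with trivial canonical bundle, this divisor appears on $X'$. That contradicts equidimensionality.

So the model is minimal. The Shioda-Tate-Wazir formula \cite{Wazir} reads $h^{1,1}(X')=R+2$, and Theorem \ref{main} applies.
\end{proof}

The following translation uses the dictionary of \cite[Section 4]{GW} and the $\mathfrak{su}(24)$ matter content of \cite{KPT,MT}. No proof above depends on it.

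\begin{result}
F-theory on $X$ has no tensor multiplets and has gauge algebra $\mathfrak{su}(24)\oplus\mathfrak u(1)^2$. Its hypermultiplets are:
\begin{enumerate}
\item three copies of $\Lambda^2\mathbf{24}$, at the points $a=z=0$;
\item $21$ singlets, at the nodes of Lemma \ref{nodes}, all charged under $\mathfrak u(1)^2$;
\item $h^{2,1}(X)+1=1$ uncharged multiplet.
\end{enumerate}
The gravitational anomaly cancels: $H-V=(3\cdot276+21+1)-(575+2)=273$.
\end{result}

\appendix
\section{The resolution along the line at infinity}\label{app}

We prove Lemma \ref{partial}. Use affine coordinates $(s,z)$ near a point of $L$. For $0\le k\le12$ put $x=z^kx_k$ and $y=z^ky_k$, which gives
\[
W_k:\quad y_k^2=z^kx_k^3+b\,x_k^2+16z^{12-k}x_k .
\]
For $k\le11$ this hypersurface has multiplicity $2$ along the smooth curve $C_k=\{x_k=y_k=z=0\}$. The blow up of $C_k$ is therefore crepant. It is covered by $W_{k+1}$ and by the chart $x_k=e$, $z=eu$, $y_k=e\eta$, with equation
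\begin{equation}\label{chart}
\eta^2=b(s,eu)+e^{k+1}u^k+16\,e^{11-k}u^{12-k}.
\end{equation}
The curves $C_k$ are globally defined over $L$. Let $Y$ be the result of the twelve blow ups.

For $k\le10$ the exceptional fiber over a point of $L$ is the conic $y_k^2=a^2x_k^2$ in the plane with coordinates $[x_k,y_k,z]$. These conics sweep out two divisors. For $k=11$ it is the smooth conic $y_k^2=a^2x_k^2+16zx_k$, which gives one divisor. This proves (1).

If $a\ne0$, we start from a nodal cubic. We replace a point by a pair of lines eleven times, and by a smooth conic once. The Euler number is $1+22+1=24$. If $a=0$, we start from a cuspidal cubic and replace a point by a $\P^1$ twelve times. The Euler number is $2+12=14$. This proves (2).

The equations show that $Y$ is smooth over the points of $L$ with $a\ne0$. Near a zero of $a$ take $s=a|_L$. Then $b=s^2+z\,b_1(s,z)$ with $b_0:=b_1(0,0)\ne0$. The Jacobian criterion gives the following singular points of $Y$ over $s=z=0$, and no others.
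\begin{itemize}
\item The point $e=u=\eta=s=0$ of \eqref{chart}, for $1\le k\le10$. The quadratic part of the equation there is $\eta^2=s^2+b_0eu$.
\item The point $x_1=-b_0$, $y_1=0$ of $W_1$. Near it the equation reads $(y_1/x_1)^2=s^2+z(b_1+x_1)+O(z^{11})$.
\item The point $x_{11}=-16/b_0$, $y_{11}=0$ of $W_{11}$. Near it the equation reads $(y_{11}/x_{11})^2=s^2+z(b_1+16/x_{11})+O(z^{11})$.
\end{itemize}
These are twelve ordinary double points over each of the three zeros of $a$. In the first case the exceptional divisor $\{e=0,\ \eta=s\}$ passes smoothly through the point. In the other two cases the divisor $\{z=0,\ y_k=sx_k\}$ does. This proves (3). \qed

\begin{thebibliography}{99}

\bibitem{Burek} {\sc D. Burek}, {\em An elliptic Calabi-Yau threefold of Mordell-Weil rank twelve}, arXiv:2610.01276.

\bibitem{CGGH} {\sc J. Carlson, M. Green, P. Griffiths, and J. Harris}, {\em Infinitesimal variations of Hodge structure I}, Compositio Math., 50 (1983), pp.~109--205.

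\bibitem{Chmutov} {\sc S. V. Chmutov}, {\em Examples of projective surfaces with many singularities}, J. Algebraic Geom., 1 (1992), pp.~191--196.

\bibitem{Cox} {\sc D. A. Cox}, {\em The Noether-Lefschetz locus of regular elliptic surfaces with section and $p_g\ge2$}, Amer. J. Math., 112 (1990), pp.~289--329.

\bibitem{GMPSW} {\sc A. Grassi, R. Miranda, K. Paranjape, V. Srinivas, and T. Weigand}, {\em Bounds on the Mordell-Weil rank of elliptic fibrations}, arXiv:2603.24666.

\bibitem{GW} {\sc A. Grassi and T. Weigand}, {\em Elliptic threefolds with high Mordell-Weil rank}, Commun. Number Theory Phys., 16 (2022); arXiv:2105.02863.

\bibitem{Hirzebruch} {\sc F. Hirzebruch}, {\em Some examples of threefolds with trivial canonical bundle}, in Gesammelte Abhandlungen II, Springer, 1987, pp.~757--770.

\bibitem{KPT} {\sc V. Kumar, D. S. Park, and W. Taylor}, {\em 6D supergravity without tensor multiplets}, JHEP, 04 (2011), p.~080.

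\bibitem{Lee} {\sc S.-J. Lee}, {\em Explicit bounds in elliptic Calabi-Yau threefolds: dialogues between physics and geometry}, arXiv:2611.37923.

\bibitem{LW} {\sc S.-J. Lee and T. Weigand}, {\em Swampland bounds on the abelian gauge sector}, Phys. Rev. D, 100 (2019), p.~026015.

\bibitem{Manin} {\sc Yu. I. Manin}, {\em Rational points of algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat., 27 (1963), pp.~1395--1440.

\bibitem{MT} {\sc D. R. Morrison and W. Taylor}, {\em Matter and singularities}, JHEP, 01 (2012), p.~022.

\bibitem{OSS} {\sc C. Okonek, M. Schneider, and H. Spindler}, {\em Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{SS} {\sc M. Sch\"utt and T. Shioda}, {\em Mordell-Weil lattices}, Springer, 2019.

\bibitem{Wazir} {\sc R. Wazir}, {\em Arithmetic on elliptic threefolds}, Compos. Math., 140 (2004), pp.~567--580.

\end{thebibliography}

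\end{document}
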